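# Building the optimal irreversible heat engine with a harmonically trapped Brownian particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest power that a harmonically trapped Brownian particle can deliver at any prescribed efficiency, with the kinetic contribution to the heat included. The optimisation runs over all periodic protocols for the stiffness and the bath temperature, for a given temperature range and a given minimum variance of the position. In the overdamped regime the optimal cycle is unique and explicit. It has six branches: two isotherms, two incomplete adiabats and two thermal quenches. We prove that its power–efficiency curve also bounds the underdamped engine of any mass and, up to an explicit factor, engines with arbitrary potentials in any dimension. For every temperature ratio, the cycle can run above the Curzon–Ahlborn efficiency while exceeding the maximum power of the Carnot-like engine of Plata, Guéry-Odelin, Trizac and Prados. The gain in power diverges as the temperature ratio goes to zero.

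## 1. Introduction

A heat engine reaches the Carnot efficiency $\eta_{\rm C}=1-T_c/T_h$ when it runs reversibly, and it then delivers no power. Finite-time thermodynamics asks how much efficiency a given power must cost. Its traditional benchmark is the Curzon–Ahlborn value $\eta_{\rm CA}=1-\sqrt{T_c/T_h}$ [1]. A colloidal particle in an optical trap is a natural system in which to pose this question, since its energetics is well defined [2] and both Stirling and Carnot cycles have been realised with it [3,4].

Such a particle cannot be insulated from its bath, so the passage between the two isotherms is delicate. Schmiedl and Seifert [5] switched the temperature instantaneously. This takes no time, but it leaks heat through the kinetic energy. Plata, Guéry-Odelin, Trizac and Prados [6] removed the leak by using finite-time adiabats, along which the average heat flux vanishes [7]. They maximised the power of the resulting four-branch cycle, asymptotically for $\eta_{\rm C}\to0$ and numerically otherwise, and found an efficiency within 2% of $\eta_{\rm CA}$. They read this as a sign that the cycle is nearly optimal. The sequence of branches, however, was fixed in advance.

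Other work has addressed different parts of the problem. The maximum power at given efficiency is known in linear response [8], for low-dissipation models [9,10], and for cycles driven by auxiliary shortcut Hamiltonians [11]. The power alone has been optimised at general damping [12]. Power and efficiency have been optimised separately for bounded stiffness, analytically without the kinetic heat [13] and numerically with it [14]. An optimal Stirling-like cycle has been built, with the isochoric heat assumed to be regenerated [15]. For general potentials, there are trade-off inequalities with protocol-dependent prefactors [16], and an overdamped bound on the power in terms of the Fisher information, which does not involve the efficiency [17]. To our knowledge, the exact trade-off over all protocols, with all the heat counted, has not been obtained.

Our main goal is to obtain it. The optimal cycle turns out to be intermediate between those of Refs. [5] and [6]: each adiabat is stopped early, and a quench completes the change of temperature. We prove optimality through a global inequality, with no assumption on the speed of the driving or the number of branches.

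The paper is organised as follows. Section 2 presents the model, and section 3 the processes from which the cycle is assembled. In section 4 we build the engine, prove its optimality, and extend the bound to finite mass and arbitrary potentials. Section 5 gives the power–efficiency curve, equation (28), and compares it with Ref. [6]. Conclusions are drawn in section 6, and the appendices contain the technical steps.

## 2. The model system

### 2.1. Definition

We consider a particle of mass $m$ and constant friction coefficient $\lambda$, which obeys

$$m\,\frac{d^2x}{dt^2}=-\lambda\frac{dx}{dt}-k(t)\,x+\sqrt{2\lambda k_BT(t)}\;\xi(t),$$

where $\xi$ is unit Gaussian white noise. The stiffness $k$ and the bath temperature $T\in[T_c,T_h]$ are the controls. The average work done on the particle is $\frac12\int\langle x^2\rangle\,dk$, and the rest of the energy change is the absorbed heat. As in Ref. [6], the kinetic energy $k_BT/2$ is retained in the overdamped limit.

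### 2.2. Non-dimensional variables

Given a reference stiffness $k_0$, we measure energies in units of $k_BT_h$ and define

$$\kappa=\frac{k}{k_0},\quad \theta=\frac{T}{T_h},\quad y=\sigma^2=\frac{k_0\langle x^2\rangle}{k_BT_h},\quad s=\frac{k_0t}{\lambda},\quad \mu=\frac{mk_0}{\lambda^2},\quad \nu=\frac{T_c}{T_h}.$$

Dots denote derivatives with respect to $s$. In the overdamped regime, $\mu=0$,

$$\dot y=-2\kappa y+2\theta,\qquad \dot Q=\tfrac12\kappa\dot y+\tfrac12\dot\theta. \tag{1}$$

We may therefore prescribe the width $\sigma$ and the temperature $\theta$, and deduce

$$\kappa=\frac{\theta-\sigma\dot\sigma}{\sigma^2},\qquad \dot Q=\theta\dot S-\dot\sigma^2,\qquad S\equiv\ln\sigma+\tfrac12\ln\theta . \tag{2}$$

### 2.3. Admissible cycles

An *admissible cycle* is a periodic state, of any period $\tau$, such that

$$\nu\le\theta(s)\le1,\qquad y(s)\ge1. \tag{3}$$

The stiffness is any bounded function, of either sign. The temperature is Lipschitz continuous apart from finitely many jumps.

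The condition on $y$ only fixes the unit of power. Shrinking all lengths by a factor, and all times and the mass by its square, preserves every energy and raises the power at will. Some length must thus be held fixed, and any cycle satisfies $y\ge1$ with the choice $k_0=k_BT_h/\min\langle x^2\rangle$. The maximum-power engine of Ref. [6] has this same normalisation (Appendix C).

Let $Q_+$ and $Q_-$ be the total heats absorbed and released in a period, that is, the integrals of the positive and negative parts of $dQ$. The power and the efficiency are

$$P=\frac{Q_+-Q_-}{\tau},\qquad \eta=1-\frac{Q_-}{Q_+}. \tag{4}$$

No regeneration is assumed.

## 3. Building blocks of the cycle: isotherms, adiabats and quenches

In this section $\mu=0$. The three processes are known [5,7], and their energetics follows from equation (2).

### 3.1. Isothermal processes

At constant $\theta$, we drive the width from $\sigma_i$ to $\sigma_f$ at constant $\dot\sigma$. The heat is

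$$Q=\theta\ln(\sigma_f/\sigma_i)-\dot\sigma\,(\sigma_f-\sigma_i). \tag{5}$$

### 3.2. Adiabatic processes

The condition $\dot Q=0$ is equivalent to $d(y\theta)/ds=\dot y^2/2$. We drive the variance at a constant rate $\dot y=2h$, so that

$$y\,(\theta-h)=\text{const},\qquad \kappa=(\theta-h)/y. \tag{6}$$

The temperature is monotonic along such a branch.

### 3.3. Thermal quenches

The temperature jumps by $\Delta\theta$ at fixed $y$, and the heat is $\Delta\theta/2$. A monotonic ramp of any duration with $\kappa=\theta/y$ exchanges the same heat.

## 4. Optimal irreversible heat engine

### 4.1. The six-branch cycle

Our cycles are labelled by one parameter $a\in(\nu,1)$. Let $r=r(a)$ be the unique solution in $(1,e)$ of

$$r\,(1-\ln r)=\frac{1+3a}{3+a},\qquad\text{and let}\quad K=K(a)\equiv(3+a)\,r. \tag{7}$$

These definitions imply that

$$(3+a)\,z-(1+3a)\ \ge\ K\ln z\qquad\text{for all } z>0, \tag{8}$$

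with equality at $z=r$. Indeed, the difference of the two sides is convex, and it vanishes together with its derivative at $r$. We also define

$$u=\frac{a-\nu}{K},\qquad g(a)=a\,u^2=\frac{a\,(a-\nu)^2}{(3+a)^2\,r^2}. \tag{9}$$

The cycle starts at the point $A$, where $(y,\theta)=(1,1)$, and is specified in Table 1. By equation (6), the adiabats end at the temperatures

$$\theta_{C'}=a+(1-a)\,ru,\qquad \theta_{A'}=\frac{\nu+(1-a)\,u}{a}. \tag{10}$$

**Table 1.** Branches of the optimal cycle.

| Branch | Driving | Final $(y,\theta)$ | $\kappa$ | Duration | Heat |
|---|---|---|---|---|---|
| Isotherm $AB$ | $\dot\sigma=u$ | $(r^2,1)$ | $\frac{1-u\sigma}{\sigma^2}$ | $\frac{r-1}{u}$ | $\ln r-u(r-1)$ |
| Adiabat $BC'$ | $\dot y=2ru$ | $(r^2/a,\theta_{C'})$ | $\frac{r^2(1-ru)}{y^2}$ | $\frac{(1-a)r}{2au}$ | $0$ |
| Quench $C'C$ | fixed $y$ | $(r^2/a,\nu)$ | – | $0$ | $-\frac12(\theta_{C'}-\nu)$ |
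| Isotherm $CD$ | $\dot\sigma=-\sqrt a\,u$ | $(1/a,\nu)$ | $\frac{\nu+\sqrt a\,u\sigma}{\sigma^2}$ | $\frac{r-1}{au}$ | $-\nu\ln r-u(r-1)$ |
| Adiabat $DA'$ | $\dot y=-2u$ | $(1,\theta_{A'})$ | $\frac{\nu+u}{a y^2}$ | $\frac{1-a}{2au}$ | $0$ |
| Quench $A'A$ | fixed $y$ | $(1,1)$ | – | $0$ | $\frac12(1-\theta_{A'})$ |

Since $0<u<ru<a-\nu$, both temperatures in equation (10) lie in $(\nu,1)$, and the cycle is admissible. The same inequalities give $0<\kappa<1$ throughout, so the trap is always confining and never stiffer than $k_0$. A quench is a sudden contact with the hot or the cold bath, and heat is exchanged with these two baths only.

Adding up the entries of Table 1 and using the equality case of (8), we find

$$\tau=\frac{K\ln r}{2au},\qquad aQ_+-Q_-=(a-\nu)\ln r-\frac{uK\ln r}{2}=g(a)\,\tau. \tag{11}$$

### 4.2. Optimality in the overdamped regime

Our central result is that *every admissible cycle satisfies*

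$$\boxed{\,aQ_+-Q_-\le g(a)\,\tau\qquad\text{for all } a\in(\nu,1).\,} \tag{12}$$

By equation (11), the six-branch cycle with parameter $a$ attains this bound. Here we prove (12) for $\mu=0$, in three steps.

First, we note that any weight $\beta(s)\in[a,1]$ gives

$$aQ_+-Q_-\le\oint\beta\,dQ. \tag{13}$$

To choose the weight, we associate with $\sigma(s)$ an auxiliary width $\rho(s)\ge\min\sigma$. It is periodic and Lipschitz continuous, and almost everywhere

$$b\equiv\frac{a\sigma^2}{\rho^2}\in[a,1],\qquad \dot\rho>0\ \Rightarrow\ b=a,\qquad \dot\rho<0\ \Rightarrow\ b=1. \tag{14}$$

This function is constructed in Appendix A. It is the play operator of hysteresis theory [18], run backwards in time. We take $\beta=b$.

Second, we bound the reversible part of the heat. Up to a constant, $S=\ln\rho+\frac12\ln(b\theta)$. Hence $b\theta\,dS=b\theta\,d\ln\rho+\frac12d(b\theta)$, which also holds for the heat exchanged in temperature jumps. By (14), $b\theta\le a$ when $\rho$ increases and $b\theta\ge\nu$ when it decreases. Since $\rho$ is periodic, its rises and its falls contribute equally to any integral of the form $\oint f(\rho)|\dot\rho|\,ds$. Therefore

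$$\oint b\,\theta\,dS\le(a-\nu)\,\Lambda,\qquad \Lambda\equiv\frac12\oint\frac{|\dot\rho|}{\rho}\,ds. \tag{15}$$

Third, we bound the friction. As usual in thermodynamic length arguments [19], the Cauchy–Schwarz inequality gives $\oint b\dot\sigma^2ds\ge L^2/\tau$, with $L=\oint\sqrt b\,|\dot\sigma|\,ds$. The quantity $2\sqrt{ab}\,|\dot\sigma|$ equals $2a|\dot\rho|$ where $\dot\rho>0$, $2|\dot\rho|$ where $\dot\rho<0$, and $\rho|\dot b|$ where $\dot\rho=0$. In the first two cases $\dot b=0$ almost everywhere. Thus

$$2\sqrt a\,L=(1+a)\oint|\dot\rho|\,ds+\oint\rho\,|\dot b|\,ds. \tag{16}$$

Now we introduce the function

$$\phi(\rho)=\begin{cases}-1+\dfrac{K\ln\rho-2(1+a)(\rho-1)}{1-a},&1\le\rho\le r,\\[2mm] \rho,&\rho\ge r.\end{cases} \tag{17}$$

It is continuous at $r$, by the equality case of (8). On $[1,r)$ we have $\phi'>1$, because $K/\rho>3+a$. Together with $\phi(1)=-1$ and $\phi(r)=r$, this shows that $|\phi|\le\rho$. Integrating by parts and using (14),

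$$\oint\rho\,|\dot b|\,ds\ \ge\ \oint\phi\,\dot b\,ds=-\oint b\,\phi'\dot\rho\,ds=\frac{1-a}{2}\oint\phi'\,|\dot\rho|\,ds .$$

The combination $2(1+a)+(1-a)\phi'$ equals $K/\rho$ for $\rho<r$, and equals $3+a>K/\rho$ for $\rho>r$. Equation (16) then yields

$$2\sqrt a\,L\ge K\Lambda. \tag{18}$$

Collecting equations (2), (13), (15) and (18), we arrive at

$$aQ_+-Q_-\le(a-\nu)\Lambda-\frac{K^2\Lambda^2}{4a\tau}\le\frac{a(a-\nu)^2}{K^2}\,\tau, \tag{19}$$

where the last step is a maximisation over $\Lambda$. This proves (12).

The same chain shows that the optimal cycle is unique. Equality requires $\Lambda>0$ and $\rho\le r$, with $b$ increasing only at $\rho=r$ and decreasing only at $\rho=1$. The point $(\rho,b)$ must then run round the rectangle $[1,r]\times[a,1]$, at the speed fixed by $b\dot\sigma^2=g$. Equality in (15) makes the sides $b=a$ and $b=1$ the hot and cold isotherms. Equality in (13) allows heat to be absorbed only at $b=a$ and released only at $b=1$. The other two sides are therefore adiabats, with the quenches at their ends. This is the cycle of Table 1, up to repetition and a shift in time.

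### 4.3. Finite mass

We now show that *inequality (12) holds for every $\mu>0$*. With $v$ the dimensionless velocity, the second moments obey

$$\dot y=2\langle xv\rangle,\qquad \mu\frac{d\langle xv\rangle}{ds}=\mu\langle v^2\rangle-\kappa y-\langle xv\rangle,\qquad \frac\mu2\frac{d\langle v^2\rangle}{ds}=-\kappa\langle xv\rangle+\dot Q, \tag{20}$$

where $\dot Q=\theta/\mu-\langle v^2\rangle$. We define the internal temperature $\vartheta=\mu(\langle v^2\rangle-\dot\sigma^2)>0$ and set $S=\ln\sigma+\frac12\ln\vartheta$. Equations (20) are then equivalent to

$$\mu\ddot\sigma+\dot\sigma+\kappa\sigma=\frac{\vartheta}{\sigma},\qquad \mu\,\vartheta\dot S=\theta-\vartheta,\qquad\text{with}\quad \dot Q=\vartheta\dot S-\dot\sigma^2. \tag{21}$$

The heat has the same form as in equation (2). The difficulty is that $\vartheta$, unlike $\theta$, may leave $[\nu,1]$. These excursions are controlled by

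$$\dot Q+w^2\le\frac{\theta-\vartheta}{\mu}\le\vartheta\dot S, \tag{22}$$

which here holds with equalities and $w=|\dot\sigma|$.

In Appendix B we use (22) to construct a modified width $\hat\sigma\ge\min\sigma$ and a weight $\beta\in[a,1]$ such that

$$\oint\beta\,(\dot Q+w^2)\,ds\le(a-\nu)\Lambda,\qquad \oint\sqrt\beta\,|\dot\sigma|\,ds\ge L. \tag{23}$$

Here $\Lambda$ and $L$ are computed from $\hat\sigma$. Inequality (18) is purely geometric, so it applies to $\hat\sigma$. Equations (13), (18) and (23), with the Cauchy–Schwarz inequality, then give (19) again.

The bound is approached as $\mu\to0$. To see this, take the cycle of Table 1 and replace its quenches by short ramps. Contract its temperature slightly towards $(1+\nu)/2$, and smooth both the width and the temperature by convolution. We obtain smooth periodic functions $\sigma\ge1$ and $\vartheta\in(\nu,1)$, whose $Q_\pm$ and $\tau$ are as close as we wish to those of Table 1. Equations (21) give the controls $\kappa$ and $\theta=\vartheta+\mu\vartheta\dot S$ that realise these functions exactly. For small enough $\mu$, this $\theta$ lies in $[\nu,1]$.

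### 4.4. Arbitrary potentials

Consider $n$ coordinates with a common mass $\mu\ge0$ and friction coefficient, in any time-periodic potential $U(\mathbf x,s)$. We assume that the periodic state decays fast enough to allow integration by parts, and that its entropies are Lipschitz continuous in time. Heat and power are now counted per coordinate.

Let $p$ be the density of the position and $\bar{\mathbf v}$ the local mean velocity, so that $\partial_sp+\nabla\cdot(p\bar{\mathbf v})=0$. We define

$$\sigma=\frac{e^{-\frac1n\int p\ln p}}{\sqrt{2\pi e}},\qquad w^2=\frac1n\int p\,|\bar{\mathbf v}|^2,\qquad I=\frac1n\int\frac{|\nabla p|^2}{p}. \tag{24}$$

For the harmonic oscillator, $\sigma$ and $w$ keep their meaning and the Fisher information is $I=1/y$. Following Ref. [17], we thus replace the condition $y\ge1$ by $I\le1$. *Every such cycle satisfies*

$$aQ_+-Q_-\le\frac{(3+a)^2}{16a}\,g(a)\,\tau\qquad\text{for all } a\in(\nu,1). \tag{25}$$

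We first check that the first inequality in (23) survives. For $\mu=0$, $\bar{\mathbf v}=-\nabla U-\theta\nabla\ln p$, and therefore $\dot Q=n^{-1}\int p\,\bar{\mathbf v}\cdot\nabla U+\dot\theta/2=\theta\dot S-w^2$. Equation (15) then suffices, with $\beta=b$ and $\hat\sigma=\sigma$.

For $\mu>0$, we define $\vartheta$ by writing the conditional entropy of the velocity, given the position, as $\frac n2\ln(2\pi e\vartheta/\mu)$. Then $S=\ln\sigma+\frac12\ln\vartheta$ is the entropy per coordinate of the phase-space density $f$, up to a constant. The Kramers equation gives

$$\dot Q=\frac\theta\mu-\frac{\langle|\mathbf v|^2\rangle}{n},\qquad \mu\dot S=\frac{\theta}{n\mu}\int\frac{|\nabla_{\mathbf v}f|^2}{f}-1 .$$

Gaussians maximise the entropy at given variance, so $\langle|\mathbf v|^2\rangle/n\ge w^2+\vartheta/\mu$. Stam's inequality [20] states that $\sigma^2I\ge1$ for any density, in the notation of (24). We apply it to the velocity distribution at each $\mathbf x$ and average with Jensen's inequality, which gives $\int|\nabla_{\mathbf v}f|^2/f\ge n\mu/\vartheta$. These two estimates are the inequalities (22), from which Appendix B derives the first part of (23).

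It remains to bound the friction. The dimensional HWI inequality [21] states that $\sigma_1/\sigma_0\le1+\sqrt{I_0/n}\;W_2(p_0,p_1)$ for two densities on $\mathbb R^n$, where $W_2$ is the Wasserstein distance. Moreover, the distance between the states at two instants is at most $\sqrt n\int w\,ds$ [22]. Since $I\le1$,

$$\frac{\sigma(s_1)}{\sigma(s_0)}\le1+\left|\int_{s_0}^{s_1}w\,ds\right|. \tag{26}$$

If $\Lambda=0$, inequality (25) is immediate. Otherwise, Appendices A and B divide the period into finitely many intervals on which $\rho$ is monotonic. Between the ends of the $j$th interval, $\rho$ changes by a factor $r_j\ge1$ and $\sigma$ by a factor $r_j/\sqrt a$.

The identity $1+3a-\sqrt a\,(3+a)=(1-\sqrt a)^3$ and inequality (8) give $z-\sqrt a\ge r\ln z$. Using $\beta\ge a$ and (26), we get

$$\oint\sqrt\beta\,w\,ds\ \ge\ \sum_j(r_j-\sqrt a)\ \ge\ r\sum_j\ln r_j=2r\Lambda .$$

Hence $aQ_+-Q_-\le(a-\nu)\Lambda-4r^2\Lambda^2/\tau\le\tau(a-\nu)^2/(16r^2)$, which is (25).

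## 5. Maximum power at given efficiency and the Curzon–Ahlborn value

### 5.1. Maximal power at fixed efficiency

Take the six-branch cycle with parameter $a$. By equations (11) and (12), the line $a'\mapsto(a'Q_+-Q_-)/\tau$ lies below $g(a')$ and touches it at $a'=a$. It follows that $g$ is convex and that $Q_+/\tau=g'(a)$. Equation (8) gives $K=\min_{z>1}[(3+a)z-1-3a]/\ln z$, so $K'=(r-3)/\ln r<0$ and

$$\Gamma(a)\equiv\frac{g'}{g}=\frac{2}{a-\nu}+\frac1a+\frac{2\,(3-r)}{(3+a)\,r\ln r}. \tag{27}$$

The efficiency and the power of the cycle are thus

$$\boxed{\ \eta=1-a+\frac1{\Gamma(a)},\qquad \widetilde P=\frac{a\,(a-\nu)^2}{(3+a)^2r^2}\,\big[1+(1-a)\,\Gamma(a)\big].\ } \tag{28}$$

We have $d\eta/da=-gg''/g'^2$ and $d\widetilde P/da=(1-a)g''$. Since $g$ is convex, analytic and not linear, both functions are strictly monotonic. As $a$ goes from $\nu$ to $1$, the efficiency falls from $\eta_{\rm C}$ to $0$ and the power rises from $0$ to $\eta_{\rm C}^2/16$. Equation (28) therefore defines a decreasing function $\widetilde P(\eta)$ on the whole interval $(0,\eta_{\rm C})$.

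*This function is the maximum power at efficiency $\eta$ over all admissible cycles and all masses $\mu\ge0$.* Indeed, take any cycle with efficiency $\eta$ and the value of $a$ that (28) assigns to it. Then $aQ_+-Q_-=Q_+/\Gamma$, and (12) gives $P=\eta Q_+/\tau\le\eta g\Gamma=\widetilde P(\eta)$. In the same way, (25) gives

$$P\le\frac{(3+a)^2}{16a}\,\widetilde P(\eta) \tag{29}$$

for arbitrary potentials. The prefactor is about $1.04$ at $a=0.92$ and $1.13$ at $a=0.8$.

The end point $\eta_{\rm C}^2/16$ is the known bound on the overdamped power [17]. Equation (28) shows that, once the kinetic heat is counted, it can be approached only with vanishing efficiency. An efficiency at maximum power close to $\eta_{\rm CA}$ is thus a property of the four-branch family, and not of the unrestricted optimum.

### 5.2. Comparison with the four-branch engine

Let $P_4$ be the power of the engine of Ref. [6], maximised over all its parameters at fixed $\nu$. That engine is admissible (Appendix C) and has no quenches. By the uniqueness shown in section 4.2, it lies strictly below the curve (28). Its power and its efficiency can therefore be improved simultaneously.

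Moreover, its power can be exceeded at efficiencies above $\eta_{\rm CA}$. With $q=\sqrt\nu$, Appendix C shows that

$$P_4\le\max_{z>1}\left[\frac{q(1-q)\ln z}{(3-q)z-2}\right]^2\qquad\text{and}\qquad P_4\le\frac{\nu^2}{4e}. \tag{30}$$

Twice the denominator in the first bound equals $(3+q)z-(1+3q)+3(1-q)(z-1)$. By (8), this is at least $K(q)\ln z$, so $P_4\le4q^2(1-q)^2/K(q)^2$.

On the curve (28), the point $\eta=\eta_{\rm CA}=1-q$ has $a=q+1/\Gamma>q$ and $\widetilde P=(1-q)\,g(a)/(a-q)$. In addition, $(a-\nu)^2=[(a-q)+q(1-q)]^2\ge4(a-q)\,q(1-q)$. Since $K$ is decreasing,

$$\widetilde P(\eta_{\rm CA})\ \ge\ \frac{4a\,q(1-q)^2}{K(a)^2}\ >\ \frac{4q^2(1-q)^2}{K(q)^2}\ \ge\ P_4 . \tag{31}$$

By continuity, *for every $0<\nu<1$ there are six-branch cycles with both $\eta>\eta_{\rm CA}$ and $P>P_4$.* Table 2 gives some examples.

**Table 2.** Values of the closed expressions (28) and (30). The last column is rounded upwards.

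| $\nu$ | $a$ | $\eta$ | $\eta_{\rm CA}$ | $10^3\,\widetilde P$ | Upper bound on $10^3P_4$ |
|---|---|---|---|---|---|
| 0.75 | 0.92 | 0.145 | 0.134 | 2.29 | 1.57 |
| 0.50 | 0.80 | 0.308 | 0.293 | 6.37 | 3.42 |
| 0.25 | 0.60 | 0.523 | 0.500 | 7.98 | 3.48 |
| 0.10 | 0.40 | 0.704 | 0.684 | 5.55 | 0.92 |

The two engines also scale differently in both limits of the temperature ratio (Appendix D). For $\nu\to1$,

$$\widetilde P(\eta_{\rm CA})=\frac{\eta_{\rm C}^2}{16}\left[1-\frac32\left(\frac{\eta_{\rm C}^2}{2}\right)^{1/3}+o\big(\eta_{\rm C}^{2/3}\big)\right], \tag{32}$$

whereas $P_4=(\eta_{\rm C}^2/16)[1-2\eta_{\rm C}^{1/2}+O(\eta_{\rm C})]$ [6]. In this limit the prefactor in (29) is $1+O(\eta_{\rm C}^{4/3})$. Neither term of (32) can therefore be improved by any choice of potential, dimension or mass.

For $\nu\to0$,

$$\widetilde P(\eta_{\rm CA})\sim\frac{3\nu}{4r_0^2}\simeq0.135\,\nu, \tag{33}$$

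where $r_0\simeq2.360$ solves $r_0(1-\ln r_0)=1/3$. By (30), the ratio $\widetilde P(\eta_{\rm CA})/P_4$ diverges at least as fast as $1.46/\nu$. The reason is that a complete adiabatic expansion takes a time of order $\nu^{-2}$ or longer, a cost that the quench avoids.

## 6. Conclusions

We have obtained the exact trade-off between power and efficiency for a harmonically trapped Brownian particle, with the kinetic heat included and no restriction on the shape of the cycle. The optimal engine keeps the isothermal protocols of Ref. [5] and the adiabatic protocols of Ref. [7]. It follows each adiabat only until the variance has changed by a factor $1/a$, and then completes the change of temperature with a quench. For every temperature ratio, it improves on both the power and the efficiency of the maximum-power four-branch engine.

Inertia cannot raise this curve, and non-harmonic potentials can raise it at most by the factor in equation (29). We do not claim that this factor is attained, and we have not determined the optimum at a fixed non-zero mass. Our normalisation fixes the narrowest distribution visited by the particle. Bounding the stiffness instead [13,14] defines a different problem, which our results do not solve.

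## Appendix A. The auxiliary width

Let $\sigma$ be positive, periodic and Lipschitz continuous. We start at a global minimum of $\sigma$, with $\rho=\sigma$, and run time backwards through alternating stages of two kinds.

1. In a stage of the first kind, $\rho$ is the minimum of $\sigma$ since the stage began. The stage ends when $\rho=\sqrt a\,\sigma$.
2. In a stage of the second kind, $\rho$ is $\sqrt a$ times the maximum of $\sigma$ since the stage began. The stage ends when $\rho=\sigma$.

In each completed stage $\sigma$ varies by at least a factor $1/\sqrt a$, so a period contains finitely many stages. By construction, $\rho$ is Lipschitz continuous, $\sqrt a\,\sigma\le\rho\le\sigma$ and $\rho\ge\min\sigma$. After one period these inequalities force $\rho=\min\sigma$, so $\rho$ is periodic.

In backward time, $\rho$ decreases only while $\rho=\sigma$ and increases only while $\rho=\sqrt a\,\sigma$. Restoring the direction of time gives (14).

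For section 4.4, suppose that $\rho$ is not constant. We divide the period at the starting instant and, in each intermediate stage, at the last instant of the construction at which $\sigma$ equals its running extremum. Between consecutive division points $\rho$ is monotonic. These points are alternately local minima of $\sigma$, where $\sigma=\rho$, and local maxima, where $\sigma=\rho/\sqrt a$. This gives the factors $r_j$ and $r_j/\sqrt a$.

## Appendix B. Excursions of the internal temperature

We call the maximal intervals with $\vartheta>1$ *hot excursions*, and those with $\vartheta<\nu$ *cold excursions*. By (22), $\dot Q+w^2<0$ on the former and $\dot S>0$ on the latter. If $\vartheta>1$ at all times, no heat is absorbed and the bounds are trivial. Since $S$ is periodic, $\vartheta<\nu$ cannot hold at all times.

Let $\hat\vartheta$ be $\vartheta$ truncated to $[\nu,1]$. We set $\hat\sigma=\sigma$ outside the excursions and $\hat\sigma=\sigma\sqrt{\vartheta/\nu}=e^S/\sqrt\nu$ on the cold ones. On each hot excursion, $\hat\sigma$ interpolates linearly between the end values of $\sigma$. Then $\hat\sigma$ is Lipschitz continuous and is monotonic on every excursion, so $\hat\sigma\ge\min\sigma$.

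We build $\rho$, $b=a\hat\sigma^2/\rho^2$, $\Lambda$ and $L$ from $\hat\sigma$, and write $\hat S=\ln\hat\sigma+\frac12\ln\hat\vartheta$. The weight is

$$\beta=\begin{cases}b&\text{outside the excursions,}\\ 1&\text{on hot excursions,}\\ \min(1,\,a\sigma^2/\rho^2)&\text{on cold excursions.}\end{cases}$$

It satisfies $a\le b\le\beta\le1$.

*First inequality in (23).* By (15), it is enough to show that $\oint\beta(\dot Q+w^2)\,ds\le\oint b\,\hat\vartheta\,d\hat S$. Outside the excursions, the integrands obey this inequality almost everywhere by (22). They also do so on a cold excursion, where $\hat S=S$ increases and $\beta\vartheta\le a\sigma^2\vartheta/\rho^2=b\nu$. On a hot excursion, $\dot Q+w^2\le\min(0,\vartheta\dot S)\le\min(0,\dot S)$, and therefore

$$\int(\dot Q+w^2)\,ds\le\min(0,\Delta S)\le\int b\,d\hat S .$$

The last step holds because $\hat S$ is monotonic, has the same increment $\Delta S$ as $S$, and $0<b\le1$.

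*Second inequality in (23).* Outside the excursions, the two integrands agree almost everywhere. On a hot excursion, $\int|\dot\sigma|\,ds\ge|\Delta\sigma|\ge\int\sqrt b\,|d\hat\sigma|$.

On a cold excursion $\hat\sigma$ increases, and (14) implies that $\rho$ does not decrease. Take any level $z$ between the end values of $\sigma$. Since $\sigma\ge\hat\sigma$, the width $\sigma$ first reaches $z$ no later than $\hat\sigma$ does, and hence at a value of $\rho$ that is no larger. The value of $\beta$ at this first passage is therefore at least the value of $b$ when $\hat\sigma=z$. Integrating over $z$ gives $\int\sqrt\beta\,|\dot\sigma|\,ds\ge\int\sqrt b\,d\hat\sigma$.

*Division points.* The division points of Appendix A are now local extrema of $\hat\sigma$. One of them can lie inside an excursion only if $\hat\sigma$, and hence $\rho$, is constant there. We then move it to an end of that excursion. In this way $\hat\sigma=\sigma$ at all the division points, as section 4.4 requires.

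## Appendix C. Bounds for the four-branch engine

The cycle of Ref. [6] has parameters $\chi<1$ and $c<1<d$. With $z=\chi^{-1/2}$, its work output and adiabatic durations are

$$W_{\rm out}=(1-\nu)\ln z-\frac\nu2\ln\frac dc-\frac{(z-1)^2}{s_{AB}}-\frac{(z/\sqrt c-1/\sqrt d)^2}{\nu\,s_{CD}},$$

$$s_{BC}=\frac{z^2(1-c\nu)^2}{2c\nu^2(1-c)},\qquad s_{DA}=\frac{(d\nu-1)^2}{2d\nu^2(d-1)} .$$

We first check that the maximum-power cycle is admissible. We have $\partial W_{\rm out}/\partial d<0$, while $s_{DA}$ has a double zero at $d\nu=1$. The maximum therefore has $d\nu<1$, that is, $y_D=1/(d\nu)>1$, and so $\min y=y_A=1$. The temperature stays in $[\nu,1]$ by (6).

Stationarity of $W_{\rm out}-P_4\tau$ with respect to $z$ gives $2(z-1)/s_{AB}<(1-\nu)/z$. Hence $\sigma\dot\sigma<1$ on the hot isotherm, which absorbs heat throughout. The efficiency defined in Ref. [6] thus coincides with (4).

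Now take any cycle of the family with $P>0$, and write $0=W_{\rm out}-P\tau$. We discard the negative terms $-\frac\nu2\ln d$ and $-Ps_{DA}$, and apply $X+Y\ge2\sqrt{XY}$ to each of the other three branches. The two isotherms cost at least $2\sqrt P\,(z-1)(1+1/q)$. The adiabatic expansion costs

$$\frac\nu2\ln\frac1c+Ps_{BC}\ \ge\ \sqrt P\;\frac{z(1-c\nu)}{q}\sqrt{\frac{\ln(1/c)}{c(1-c)}}\ \ge\ \sqrt P\;\frac{z(1-\nu)}{q}.$$

The sum of these costs cannot exceed $(1-q^2)\ln z$, which gives the first bound in (30).

For the second, $(1-c\nu)^2=[(1-c)+c(1-\nu)]^2\ge4c(1-c)(1-\nu)$ implies $s_{BC}\ge2z^2(1-\nu)/\nu^2$. Therefore $P\le\nu^2\ln z/(2z^2)\le\nu^2/(4e)$.

## Appendix D. Asymptotic analysis

Let $\epsilon=1-a$. For small $\epsilon$, equation (7) gives $r=1+\sqrt\epsilon+O(\epsilon)$, and then

$$g=\frac{(\eta_{\rm C}-\epsilon)^2}{16}\big[1-2\sqrt\epsilon+O(\epsilon)\big],\qquad \Gamma=\frac{2}{\eta_{\rm C}-\epsilon}+\frac1{\sqrt\epsilon}+O(1).$$

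Since $\eta_{\rm C}=2\eta_{\rm CA}-\eta_{\rm CA}^2$, the condition $\eta=\eta_{\rm CA}$ reads

$$\frac{\epsilon-\eta_{\rm CA}^2}{(\eta_{\rm CA}-\epsilon)(\eta_{\rm C}-\epsilon)}=\frac1{\sqrt\epsilon}+O(1).$$

For $\epsilon=\alpha\,\eta_{\rm C}^{4/3}$, the ratio of the left side to the right side tends to $2\alpha^{3/2}$ as $\eta_{\rm C}\to0$. The root is unique because $\eta(a)$ is monotonic, so $\epsilon\sim(\eta_{\rm C}^2/2)^{2/3}$. Finally,

$$\widetilde P=\frac{\eta_{\rm CA}\,g}{\eta_{\rm CA}-\epsilon}=\frac{\eta_{\rm C}^2}{16}\left[1-2\sqrt\epsilon+\frac{\epsilon^2}{\eta_{\rm C}^2}+o(\sqrt\epsilon)\right],$$

and $\epsilon^2/\eta_{\rm C}^2\sim\sqrt\epsilon/2$ gives (32).

For $\nu\to0$, we set $a=\alpha\sqrt\nu$. Then $r\to r_0$, $\Gamma\sim3/a$ and $1-\eta\sim2a/3$. The condition $\eta=\eta_{\rm CA}$ selects $\alpha\to3/2$, and $\widetilde P\sim a^2/(3r_0^2)$ gives (33).

## References

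[1] Curzon F L and Ahlborn B 1975 *Am. J. Phys.* **43** 22

[2] Sekimoto K 2010 *Stochastic Energetics* (Berlin: Springer)

[3] Blickle V and Bechinger C 2012 *Nat. Phys.* **8** 143

[4] Martínez I A, Roldán É, Dinis L, Petrov D, Parrondo J M R and Rica R A 2016 *Nat. Phys.* **12** 67

[5] Schmiedl T and Seifert U 2008 *EPL* **81** 20003

[6] Plata C A, Guéry-Odelin D, Trizac E and Prados A 2020 *J. Stat. Mech.* 093207 (arXiv:2006.09426)

[7] Plata C A, Guéry-Odelin D, Trizac E and Prados A 2020 *Phys. Rev. E* **101** 032129

[8] Bauer M, Brandner K and Seifert U 2016 *Phys. Rev. E* **93** 042112

[9] Holubec V and Ryabov A 2016 *J. Stat. Mech.* 073204; Ma Y-H, Xu D, Dong H and Sun C-P 2018 *Phys. Rev. E* **98** 042112

[10] Zhai R-X, Yue X and Sun C P 2026 *Phys. Rev. E* **113** L012103

[11] Chen J-F 2022 Optimizing Brownian heat engine with shortcut strategy, arXiv:2204.08015

[12] Chen J-F and Quan H T 2024 *Phys. Rev. E* **110** L042105

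[13] Ye Z, Cerisola F, Abiuso P, Anders J, Perarnau-Llobet M and Holubec V 2022 Optimal finite-time heat engines under constrained control, arXiv:2202.12953

[14] Chatterjee M, Holubec V and Marathe R 2025 Optimal constrained control for generally damped Brownian heat engines, arXiv:2501.19124

[15] Prieto-Rodríguez I, Prados A and Plata C A 2025 *Entropy* **27** 72

[16] Shiraishi N, Saito K and Tasaki H 2016 *Phys. Rev. Lett.* **117** 190601

[17] Fu R, Taghvaei A, Chen Y and Georgiou T T 2021 *Automatica* **123** 109366; Fu R, Movilla Miangolarra O, Taghvaei A, Chen Y and Georgiou T T 2024 *Automatica* **159** 111361. The first of these papers bounds the power with the dimension-free HWI inequality.

[18] Brokate M and Sprekels J 1996 *Hysteresis and Phase Transitions* (New York: Springer)

[19] Salamon P and Berry R S 1983 *Phys. Rev. Lett.* **51** 1127

[20] Stam A J 1959 *Inf. Control* **2** 101; Dembo A, Cover T M and Thomas J A 1991 *IEEE Trans. Inf. Theory* **37** 1501

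[21] Erbar M, Kuwada K and Sturm K-T 2015 *Invent. Math.* **201** 993 (the $N$-HWI inequality, with zero curvature and $N=n$)

[22] Benamou J-D and Brenier Y 2000 *Numer. Math.* **84** 375
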